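\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\code}{\mathtt{C}}
\newcommand{\exponent}{\mathtt{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\allowdisplaybreaks

\begin{document}
\title{Polar Codes: Polarization and Exponent\\ from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korada, \c Sa\c so\u glu and Urbanke determined which binary $\ell\times\ell$ matrices polarize symmetric channels, and expressed the exponent of a matrix through its partial distances. We give one short proof of both results. Divided by the product of the partial distances met along a path, the negative logarithm of the Bhattacharyya parameter decreases to a limit. A maximum principle shows that this limit is positive with probability $I(W)$. Polarization and the exponent follow at once. The proof needs no martingale convergence, no bootstrapping, and no symmetry of the channel.
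\end{abstract}

\section{Introduction}
Ar\i kan's polar codes \cite{Ari09} are built from the Kronecker powers of
\begin{align*}
G_2=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\end{align*}
The transform $G_2^{\otimes n}$ turns $2^n$ copies of a binary-input discrete memoryless channel (B-DMC) $W$ into $2^n$ new channels. For large $n$, about a fraction $I(W)$ of these are nearly perfect and almost all others are nearly useless. Ar\i kan and Telatar \cite{ArT09} proved that a typical good channel has Bhattacharyya parameter $2^{-2^{n/2+o(n)}}$.

Korada, \c Sa\c so\u glu and Urbanke \cite{KSU10} replaced $G_2$ by an invertible $\ell\times\ell$ matrix $G$. They showed that $G$ polarizes symmetric channels unless a column permutation makes it upper triangular. Their main theorem is that the exponent $\frac12$ becomes $\frac1\ell\sum_i\log_\ell D_i$, where the $D_i$ are the partial distances of $G$.

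The proofs of this theorem known to us start from bounds on a single step of the transform and then proceed in two stages. The first stage establishes polarization. It combines the martingale convergence theorem with an information inequality, such as the extremes of information combining \cite{KSU10} or a cutoff-rate bound \cite{MoT10}. (Quantitative estimates can replace martingale convergence; see \cite{GuX15,AlT16} for $G_2$ and \cite{BGNRS22} for general matrices.) The second stage upgrades convergence to fast convergence. In \cite{KSU10} this is referred to the bootstrapping method of \cite{ArT09}, and the details appear in \cite[Lemma 5.9]{Sas12}. The simplest version we know is due to Tal \cite{Tal17}. It assumes almost sure polarization, waits until the Bhattacharyya parameter stays small, and absorbs the constants of the one-step bounds into slightly smaller partial distances.

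In this paper we replace the two stages by one argument. After a normalization, the constants of the one-step bounds add up to a convergent series. Hence the probability $P(W)$ that the Bhattacharyya parameter decays at full speed is close to $1$ when $W$ is very good. Both $P$ and $I$ are preserved on average by the transform, and a look at the supremum of $I-P$ over all channels then leads to $P=I$.

Besides the chain rule and two standard inequalities between mutual information and the Bhattacharyya parameter, we use only the law of large numbers and bounded convergence. The conclusion is also sharper than the exponent formula: along a good path it gives the logarithm of the Bhattacharyya parameter up to a convergent positive factor. To our knowledge, this statement and the use of a maximum principle to prove it are new. Borrowed ingredients are credited in Remark~\ref{rem:credit}. We do not revisit the bounds on the best exponent or the BCH constructions of \cite{KSU10}.

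\section{Preliminaries}
Let $W:\{0,1\}\to\mathcal Y$ be a B-DMC, not necessarily symmetric. We write $I(W)$ for its mutual information under uniform input, and $Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}$ for its Bhattacharyya parameter. Both lie in $[0,1]$, and every B-DMC satisfies \cite{Ari09}
\begin{align}\label{eqn:IZ}
1-Z(W)\le I(W)\le\sqrt{1-Z(W)^2}.
\end{align}

Throughout, $\ell\ge2$ and $G$ is an invertible $\ell\times\ell$ matrix over GF(2) with rows $g_1,\dots,g_\ell$. Take $U_1^\ell$ uniform on $\{0,1\}^\ell$, send $X_1^\ell=U_1^\ell G$ through $\ell$ copies of $W$, and call the output $Y_1^\ell$. The channel from $U_i$ to $(Y_1^\ell,U_1^{i-1})$ is
\begin{align}\label{eqn:Wi}
W^{(i)}(y,u_1^{i-1}\,|\,u_i)=\frac1{2^{\ell-1}}\sum_{u_{i+1}^\ell}p_{uG}(y),
\end{align}
where $p_x(y)=\prod_{j=1}^\ell W(y_j|x_j)$. Call a real function $f$ of channels \emph{harmonic} if
\begin{align*}
f(W)=\frac1\ell\sum_{i=1}^\ell f(W^{(i)}).
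\end{align*}
The function $I$ is harmonic, since the chain rule gives $\sum_iI(W^{(i)})=I(X_1^\ell;Y_1^\ell)=\ell I(W)$.

\begin{definition}[Partial Distances \cite{KSU10}]
Let $\code_i$ be the span of $g_i,\dots,g_\ell$, with $\code_{\ell+1}=\{0\}$. The partial distance $D_i\ge1$ is the least Hamming weight of a word in $\code_i\setminus\code_{i+1}=g_i+\code_{i+1}$.
\end{definition}

Let $B_1,B_2,\dots$ be independent and uniform on $\{1,\dots,\ell\}$. The \emph{tree process} is given by $W_0=W$ and $W_n=W_{n-1}^{(B_n)}$. Thus $W_n$ is a uniform choice among the $\ell^n$ channels produced by $n$ levels of the construction. We set
\begin{align*}
I_n&=I(W_n), & Z_n&=Z(W_n),\\
L_n&=-\log_2Z_n, & \Delta_n&=D_{B_1}\cdots D_{B_n},
\end{align*}
with $\Delta_0=1$. Since $I$ is harmonic, $\mathbb E[I_n]=I(W)$. By the strong law of large numbers,
\begin{align}\label{eqn:lln}
\frac1n\log_\ell\Delta_n\to E\triangleq\frac1\ell\sum_{i=1}^\ell\log_\ell D_i\qquad\text{w.p.\ }1.
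\end{align}

\section{Polarization}
We call $G$ \emph{polarizing} if no permutation of its columns makes it upper triangular. This property can be read off the partial distances.

\begin{observation}\label{obs:unit}
If $D_j=1$ for all $j>i$, then $\code_{i+1}$ is spanned by unit vectors. Moreover, $G$ is polarizing if and only if some $D_i\ge2$, that is, if and only if $E>0$.
\end{observation}
\begin{IEEEproof}
The equality $D_j=1$ says that $\code_j$ is spanned by $\code_{j+1}$ and one unit vector. This gives the first claim. It also shows that all $D_j$ equal $1$ exactly when the columns can be ordered so that each $\code_j$ is spanned by the last $\ell-j+1$ unit vectors. For an invertible matrix, this means being upper triangular.
\end{IEEEproof}

\begin{lemma}[One Step]\label{lem:step}
For every B-DMC $W$ and every $i$,
\begin{align}\label{eqn:step}
Z(W)^{D_i}\le Z(W^{(i)})\le2^{\ell-i}Z(W)^{D_i}.
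\end{align}
The lower bound is an equality if $D_j=1$ for all $j>i$.
\end{lemma}
\begin{IEEEproof}
Pick $v\in g_i+\code_{i+1}$ of weight $D_i$. For fixed $u_1^{i-1}$, the word $uG$ in \eqref{eqn:Wi} runs through the coset $A=\sum_{j<i}u_jg_j+\code_{i+1}$ if $u_i=0$, and through $A+v$ if $u_i=1$. Therefore $2^{\ell-1}Z(W^{(i)})$ is the sum, over $u_1^{i-1}$ and $y$, of the middle term of
\begin{align*}
\sum_{x\in A}\sqrt{p_xp_{x+v}}
&\le\Bigl(\sum_{x\in A}p_x\sum_{x'\in A}p_{x'+v}\Bigr)^{1/2}\\
&\le\sum_{x,x'\in A}\sqrt{p_xp_{x'+v}}.
\end{align*}
The first inequality is Cauchy--Schwarz, and the second is the subadditivity of the square root. The sum over $y$ factors over the coordinates:
\begin{align*}
\sum_y\sqrt{p_x(y)p_{x'+v}(y)}=Z(W)^{\mathrm{wt}(x+x'+v)}.
\end{align*}
Since $x+x'+v\in g_i+\code_{i+1}$, the Hamming weight on the right is at least $D_i$, and it equals $D_i$ when $x=x'$. There are $2^{i-1}$ cosets $A$, each of size $2^{\ell-i}$, so \eqref{eqn:step} follows.

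If $D_j=1$ for all $j>i$, then $\code_{i+1}$ is spanned by unit vectors, and by minimality $v$ vanishes in their positions. Any $x,x'\in A$ then agree on the support of $v$, so that $p_xp_{x'+v}=p_{x'}p_{x+v}$. This is the case of equality in Cauchy--Schwarz.
\end{IEEEproof}

For polarizing $G$, let $r$ be the last index with $D_r\ge2$. The case of equality gives
\begin{align}\label{eqn:square}
Z(W^{(r)})\le Z(W)^2.
\end{align}

If $Z(W)=0$, then $Z_n=0$ and $I_n=1$ for all $n$. We therefore work in the class $\cW$ of B-DMCs with $Z(W)>0$. By \eqref{eqn:IZ} it contains every channel with $I(W)<1$, and by \eqref{eqn:step} it is closed under $W\mapsto W^{(i)}$.

\begin{theorem}[Polarization at Full Speed]\label{thm:polar}
Let $W\in\cW$.
\begin{itemize}
\item[(i)] If $G$ is polarizing, then $L_n/\Delta_n$ is nonincreasing, and its limit $\Lambda\ge0$ satisfies
\begin{align*}
\Pr[\Lambda>0]=I(W).
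\end{align*}
Moreover, $I_n\to\ind{\Lambda>0}$ and $Z_n\to\ind{\Lambda=0}$ in probability.
\item[(ii)] Otherwise, $I_n=I(W)$ and $Z_n=Z(W)$ for all $n$.
\end{itemize}
\end{theorem}

In particular, for polarizing $G$ and any $\delta>0$, the fraction of channels with $I_n$ or $Z_n$ in $(\delta,1-\delta)$ tends to $0$. Together with (ii), this is the polarization theorem of \cite{KSU10}. The proof rests on the following lemma.

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $G$ be polarizing and let $f$ be bounded and harmonic on $\cW$. Suppose that, for each $\epsilon>0$, the parameter $Z$ is bounded away from $0$ and from $1$ on the channels with $f>\epsilon$. Then $f\le0$.
\end{lemma}
\begin{IEEEproof}
Suppose that $M=\sup f>0$. Choose $\delta>0$ such that $f>M/2$ implies $\delta\le Z\le1-\delta$, and choose $k$ with $(1-\delta)^{2^k}<\delta$. The function $M-f$ is nonnegative and harmonic, so
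\begin{align*}
M-f(W^{(r)})\le\ell\,\bigl(M-f(W)\bigr)\quad\text{for all }W\in\cW.
\end{align*}
Take $W$ with $M-f(W)<\ell^{-k}M/2$, and apply the $r$th transform $k$ times to obtain $W'$. Then $f(W)$ and $f(W')$ both exceed $M/2$. By \eqref{eqn:square},
\begin{align*}
\delta\le Z(W')\le Z(W)^{2^k}\le(1-\delta)^{2^k}<\delta,
\end{align*}
a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:polar}]
(i) Take logarithms in \eqref{eqn:step} and divide by $\Delta_n$ to get
\begin{align*}
0\le\frac{L_{n-1}}{\Delta_{n-1}}-\frac{L_n}{\Delta_n}\le\frac{\ell}{\Delta_n}.
\end{align*}
Hence $L_n/\Delta_n$ decreases to a limit $\Lambda\ge0$, and summing over $n$ gives
\begin{align}\label{eqn:loss}
\Lambda\ge L_0-T,\qquad T\triangleq\sum_{n\ge1}\frac{\ell}{\Delta_n}.
\end{align}
The random variable $T$ does not depend on $W$. It is finite w.p.\ 1 by \eqref{eqn:lln}, because $E>0$.

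Let $P(W)=\Pr[\Lambda>0]$. Given $B_1=i$, the variable $D_i\Lambda$ is the corresponding limit for the process started at $W^{(i)}$. So $P$ is harmonic, and so is $f=I-P$. By \eqref{eqn:IZ} and \eqref{eqn:loss},
\begin{align*}
f(W)&\le I(W)\le\sqrt{1-Z(W)^2},\\
f(W)&\le1-P(W)\le\Pr[T\ge-\log_2Z(W)].
\end{align*}
The first bound tends to $0$ as $Z(W)\to1$, and the second as $Z(W)\to0$. Lemma~\ref{lem:max} yields $I\le P$.

On $\{\Lambda>0\}$ we have $L_n\ge\Lambda\Delta_n\to\infty$ w.p.\ 1, so $I_n\to1$ by \eqref{eqn:IZ}. By bounded convergence,
\begin{align*}
0\le\mathbb E[I_n\ind{\Lambda=0}]&=I(W)-\mathbb E[I_n\ind{\Lambda>0}]\\
&\to I(W)-P(W)\le0.
\end{align*}
Thus $P(W)=I(W)$, and $I_n\to\ind{\Lambda>0}$ in probability. The claim on $Z_n$ follows from \eqref{eqn:IZ}.

(ii) All $D_i$ equal $1$, so Lemma~\ref{lem:step} gives $Z(W^{(i)})=Z(W)$. Permuting columns only relabels outputs, so we may take $G$ upper triangular. Then $U_1^i$ and $X_1^i$ determine each other, and $\sum_{j\le i}I(W^{(j)})=I(X_1^i;Y_1^\ell)=iI(W)$ for each $i$. Hence $I(W^{(i)})=I(W)$, and the claim follows by induction on $n$.
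\end{IEEEproof}

\begin{remark}\label{rem:credit}
The bounds \eqref{eqn:step} for symmetric channels, and the proof of the upper one, are from \cite{KSU10}. Our Cauchy--Schwarz step is a direct form of the genie argument used there, and its case of equality corresponds to the repetition channel found there. Leaving $[\delta,1-\delta]$ by repeated squaring is an idea of \c Sa\c so\u glu, Telatar and Ar\i kan \cite[Lemma 2]{STA09}, who combine it with martingale convergence and the Borel--Cantelli lemma. Propagating a near-maximum is a classical device for bounded harmonic functions of random walks \cite[Ch.~1]{DyY69}.

The recursion for $\log Z_n$ is also unrolled in \cite{ArT09} and \cite{HMTU13}. Those papers bound the accumulated loss by a quantity that grows with $n$, which must be offset by a preliminary estimate of the rate. In \eqref{eqn:loss} the total loss is finite, so no such estimate is needed.
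\end{remark}

\section{Rate of Polarization}
\begin{definition}[Exponent \cite{KSU10}]\label{def:rate}
The matrix $G$ has \emph{exponent}, or rate of polarization, $\exponent(G)$ if for every B-DMC $W$ with $0<I(W)<1$,
\begin{itemize}
\item[(i)] $\liminf_n\Pr[Z_n\le2^{-\ell^{n\beta}}]=I(W)$ whenever $\beta<\exponent(G)$;
\item[(ii)] $\liminf_n\Pr[Z_n\ge2^{-\ell^{n\beta}}]=1$ whenever $\beta>\exponent(G)$.
\end{itemize}
\end{definition}
As usual, negative $\beta$ is excluded. This is tacit in \cite{KSU10} and explicit in \cite{HMTU13,Tal17}. For $\beta<0$ the threshold tends to $1$, and (i) would fail for the identity matrix.

\begin{theorem}[Exponent from Partial Distances]\label{thm:exponent}
Every invertible $G$ has exponent
\begin{align*}
\exponent(G)=\frac1\ell\sum_{i=1}^\ell\log_\ell D_i,
\end{align*}
and both lower limits in Definition~\ref{def:rate} are limits.
\end{theorem}
\begin{IEEEproof}
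Let $0\le\beta<E$. Then $G$ is polarizing and Theorem~\ref{thm:polar}(i) applies. The event $\{\Lambda>0\}$ has probability $I(W)$. On it, by \eqref{eqn:lln}, w.p.\ 1 we have $L_n\ge\Lambda\Delta_n\ge\ell^{n\beta}$ for all large $n$. Its complement contributes at most $\Pr[\Lambda=0,\,Z_n\le\frac12]$ to the probability in (i), and this tends to $0$. This proves (i).

Let $\beta>E$. Here we argue as in \cite{ArT09,KSU10}. The lower bound in \eqref{eqn:step} gives $L_n\le L_0\Delta_n$, and $L_0$ is finite. By \eqref{eqn:lln}, w.p.\ 1 we have $L_n\le\ell^{n\beta}$ for all large $n$. This proves (ii).
\end{IEEEproof}

\begin{example}
For $G_2$ we have $D_1=1$ and $D_2=2$, so $\exponent(G_2)=\frac12$. Here $\Delta_n$ is the weight of the row of $G_2^{\otimes n}$ that belongs to $W_n$. Theorem~\ref{thm:polar} says that, with probability $I(W)$, the parameter $Z_n$ decays exponentially in this weight.
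\end{example}

\begin{remark}
The refinement of Hassani, Mori, Tanaka and Urbanke \cite{HMTU13} for the good channels follows in the same way, with the central limit theorem in place of \eqref{eqn:lln}. Let $G$ be polarizing and let $V$ be the variance of $\log_\ell D_{B_1}$. We have $V>0$, since $D_r\ge2$ while some $\code_i\setminus\code_{i+1}$ contains a unit vector. Then for each real $t$,
\begin{align*}
\Pr\bigl[Z_n\le2^{-\ell^{nE+t\sqrt{nV}}}\bigr]\to I(W)\,Q(t),
\end{align*}
where $Q$ is the standard normal tail. Indeed, $\{\Lambda=0\}$ again contributes $o(1)$. On $\{\Lambda>0\}$, the difference $\log_\ell L_n-\log_\ell\Delta_n$ has a finite limit and is negligible on the scale $\sqrt n$. Up to an arbitrarily small probability, $\{\Lambda>0\}$ coincides with an event determined by $B_1,\dots,B_m$ for some $m$. That event is independent of $\log_\ell(\Delta_n/\Delta_m)$, to which the central limit theorem applies.
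\end{remark}

\end{document}
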